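\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{Malleable scheduling on unrelated machines\\ without linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A malleable job may be spread over several machines, which then process it together during one time interval. Fotakis, Matuschke and Papadigenopoulos gave a $\frac{2e}{e-1}$-approximation algorithm for the makespan when every machine has its own speed for every job and processing times depend on the total allocated speed. The known proofs of this result round an extreme point of a linear program along an oriented pseudoforest. We give a short, elementary proof that uses neither. Every machine has a price and a queue that retains only its most recent requests, and a job that does not yet fit sends a request to its cheapest machine. Once all jobs fit, the queues describe the schedule. The approximation ratio can be brought arbitrarily close to the root $3.14619\ldots$ of $\rho=2+\ln\rho$, and no machine shares more than one job with other machines.
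\end{abstract}

\section{Introduction}
\label{sec:intro}

A scheduler for a parallel system must decide when each job runs and also how much of the system it receives. Additional machines shorten a job, but usually at the cost of more work in total. On a heterogeneous platform, it also matters which machines are chosen.

\smallskip\noindent{\bf Malleable Scheduling.}
We are given a set $\J$ of $n$ jobs and a set $\M$ of $m$ machines. A schedule gives each job $j$ a starting time and a set $S\subseteq\M$. The job then occupies all machines of $S$, without interruption, for $f_j(S)$ units of time. A machine handles one job at a time. The goal is to minimize the \emph{makespan}, the time at which the last job ends. We write $\OPT$ for its minimum.

\smallskip\noindent{\bf The Model: Unrelated Speeds.}
In the model of Fotakis, Matuschke and Papadigenopoulos~\cite{FMP19}, machine $i$ has an integer \emph{speed} $s_{i,j}\ge 0$ for job $j$. The processing time is a function of the total speed: $f_j(S)=f_j(\sigma_j(S))$, where $\sigma_j(S)=\sum_{i\in S}s_{i,j}$. Each $f_j$ is given by a value oracle, has $f_j(0)=\infty$, and satisfies two conditions for $s>0$:
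\begin{enumerate}
\item The \emph{time} $f_j(s)$ is non-increasing in $s$.
\item The \emph{work} $s f_j(s)$ is non-decreasing in $s$.
\end{enumerate}
We may assume that every job has positive speed on some machine and that all processing times are positive.\footnote{Without the first assumption there is no schedule. If $f_j$ vanishes at one positive speed, the two conditions make it vanish at all of them, and the job can be ignored.} This is the problem of \emph{scheduling malleable jobs on unrelated machines}.

\subsection{Related Work}

Constant-factor approximations for malleable jobs on identical machines go back to Turek, Wolf and Yu~\cite{TWY92}. For unrelated speeds, the ratio $\frac{2e}{e-1}\approx 3.164$ is the main result of~\cite[Theorem~1.2]{FMP19}, which builds on the rounding methods of Lenstra, Shmoys and Tardos~\cite{LST90} and of Correa et al.~\cite{CM15}. The proof computes an extreme point of an assignment LP, observes that its support is a pseudoforest, and orients it. A threshold then sends each job to its parent or to its children, and a filtering step discards heavily loaded children. Tuning the threshold improves the ratio to the root $\alpha^*\approx3.14619$ of $\rho=2+\ln\rho$.

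The same scheme appears in later work on more general speed functions~\cite{FMP21}. Chen~\cite[Theorem~4.2]{Chen26} recently gave a compact proof of its guarantee, still based on the oriented extreme point, and showed that the integrality gap of the LP is exactly $\alpha^*$.

For non-malleable jobs, Gairing, Monien and Woclaw~\cite{GMW07} obtained a combinatorial $2$-approximation by means of generalized flows. Multiplicative machine prices are a standard tool in fractional and online load balancing~\cite{PST95,AAFPW97}. Letting an unsatisfied job displace others at rising prices is the idea behind the auction algorithm of Bertsekas~\cite{B88}. Our rule for raising a price, which keeps only two price levels in use on a machine, follows the market auction of Garg and Kapoor~\cite{GK06}. We are not aware of an earlier proof of the theorem below that avoids LP rounding.

\subsection{Contribution and Techniques}

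We give a simpler proof of the main theorem of~\cite{FMP19}, including the sparsity of the schedule.

\begin{restatable}{theorem}{restateMain}\label{thm:main}
Scheduling malleable jobs on unrelated machines admits a deterministic polynomial-time $\frac{2e}{e-1}$-approximation algorithm. In the schedule it returns, every machine takes part in at most one job that runs on several machines.
\end{restatable}

The new ingredient is a \emph{queue} of fixed length on each machine. Requests enter at the front and fall off the back, and this has two consequences. First, only the last request of a queue can be incomplete, so at most one job needs to share the machine. This is the property for which earlier proofs need the extreme point and its orientation. Second, all surviving requests are recent, so they were made at nearly the current price. One double count then shows that the prices stay bounded and the algorithm stops.

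The proof therefore needs no LP solver, no structure theorem for extreme points, no support graph, no rounding threshold, and no case distinction between fast and slow machines. It invokes no outside result.

Two ideas are taken from~\cite{FMP19} and proved here in the form we need. Our request lengths are the coefficients of their LP, and Proposition~\ref{prop:lower} is the dual form of their feasibility argument. The integral in Proposition~\ref{prop:share} is a version of the volume argument behind their filtering step.

\section{The general framework}
\label{sec:framework}

Following the dual approximation approach~\cite{HS87}, we design a procedure that receives a target $C\ge\max_j f_j(\M)$ and either finds a schedule of makespan at most $\rho C$ or certifies that $\OPT>C$. We divide all processing times by $C$, so that $C=1$. The rational parameters $\rho>2$ and $\eps>0$ are required to satisfy
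\begin{equation}\label{eq:param}
(1+\eps)(1+\ln\rho)\le(1-\eps)K,\qquad\text{where } K:=\rho-1.
\end{equation}
For Theorem~\ref{thm:main} we will take $\rho=3.16$ and $\eps=0.001$.

The \emph{critical speed} $\gamma_j$ is the least positive integer with $f_j(\gamma_j)\le1$, and $w_j:=\gamma_jf_j(\gamma_j)$ is the work of $j$ at this speed. Let
\[
a_{i,j}:=\max\Big\{f_j(s_{i,j}),\ \frac{w_j}{s_{i,j}}\Big\},
\]
with $a_{i,j}=\infty$ if $s_{i,j}=0$. Given \emph{prices} $p_i>0$ on the machines, we write $P:=\sum_i p_i$ and define the \emph{cost} of job $j$ as $c_j:=\min_i p_ia_{i,j}$. The next proposition is the only thing the procedure needs to know about an optimal schedule.

\begin{proposition}\label{prop:lower}
If $\OPT\le1$, then $\sum_j c_j\le P$ for all prices.
\end{proposition}
\begin{proof}
Suppose that an optimal schedule runs $j$ on the set $S$, with total speed $\sigma$. Then $\sigma\ge\gamma_j$, and $\sigma\ge s_{i,j}$ for $i\in S$. Since work is non-decreasing, every $i\in S$ of positive speed satisfies
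\[
c_js_{i,j}\le p_ia_{i,j}s_{i,j}=p_i\max\{s_{i,j}f_j(s_{i,j}),\,w_j\}\le p_i\,\sigma f_j(S).
\]
Summing over these machines and dividing by $\sigma$ gives $c_j\le\sum_{i\in S}p_if_j(S)$. Now sum over all jobs, and use that each machine is busy for at most one unit of time.
\end{proof}

Each machine keeps a \emph{queue} on the time interval $[0,K)$. The queue consists of consecutive half-open intervals, called \emph{requests}, starting at time $0$. Each request belongs to a job. The queue is \emph{full} if its requests fill $[0,K)$. Let $S_j(t)$ be the set of machines on which a request of $j$ contains the time $t$. We say that $j$ \emph{fits} if
\begin{equation}\label{eq:fit}
t+f_j(S_j(t))\le\rho\qquad\text{for some } t\in[0,K).
\end{equation}

\smallskip\noindent\textsc{Algorithm}: Start with empty queues and all prices equal to $1$. While some job $j$ does not fit:
\begin{enumerate}
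\item Choose a machine $i$ that minimizes $p_ia_{i,j}$.
\item Shift the contents of its queue to the right by $a_{i,j}$, insert the request $[0,a_{i,j})$ for $j$, and discard everything outside $[0,K)$.
\item If this queue is full and all its requests were made at the current price $p_i$, multiply $p_i$ by $1+\eps$.
\item If $P>m/\eps$, stop and report that $\OPT>1$.
\end{enumerate}

A request is \emph{cut} if it ends at $K$, and \emph{whole} otherwise. Only the last request of a queue can be cut (see Figure~\ref{fig:queues}).

\begin{fact}\label{fact:whole}
A whole request of $j$ on $i$ has length at least $f_j(\{i\})$, and a job with a whole request fits.
\end{fact}
\begin{proof}
A whole request has never been shortened, so its length is $a_{i,j}\ge f_j(\{i\})$. Its starting time $t$ satisfies $t+f_j(S_j(t))\le t+f_j(\{i\})<K<\rho$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[yscale=0.65]
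\fill[gray!30] (2.5,2) rectangle (6.5,2.8);
\fill[gray!30] (3.4,1) rectangle (6.5,1.8);
\fill[gray!30] (5.6,0) rectangle (6.5,0.8);
\foreach \y in {0,1,2} {\draw (0,\y) rectangle (6.5,\y+0.8);}
\foreach \x in {1.5,2.5} {\draw (\x,2)--(\x,2.8);}
\draw (3.4,1)--(3.4,1.8);
\foreach \x in {2,4,5.6} {\draw (\x,0)--(\x,0.8);}
\node[left] at (0,2.4) {$i_1$};
\node[left] at (0,1.4) {$i_2$};
\node[left] at (0,0.4) {$i_3$};
\draw[very thick,dashed] (3.7,0.92) rectangle (9,2.88);
\node at (7.75,1.9) {$j$ on $S_j(t)$};
\draw[->] (0,-0.3)--(10.1,-0.3);
\foreach \x/\lab in {0/0,3.7/t,6.5/K,9.5/\rho}
  {\draw (\x,-0.2)--(\x,-0.4) node[below] {$\lab$};}
\end{tikzpicture}
\caption{Three full queues. The white requests are whole and the shaded ones are cut requests of job $j$. This job fits because it can run on $S_j(t)=\{i_1,i_2\}$ from time $t$ and finish by time $\rho$.}
\label{fig:queues}
\end{figure}

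\section{Analysis of the algorithm}
\label{sec:analysis}

We show that the queues yield a schedule when the loop ends, that a report in Step~4 is correct, and that one of the two happens quickly.

\subsection{From queues to a schedule}

\begin{proposition}\label{prop:schedule}
If all jobs fit, the queues yield a schedule of makespan at most $\rho$ in which every machine shares at most one job.
\end{proposition}
\begin{proof}
Run each job that has a whole request on a single machine, inside one such request. This is possible by Fact~\ref{fact:whole}. Run every other job $j$ on $S_j(t)$ from time $t$, where $t$ satisfies~\eqref{eq:fit}. On each machine of $S_j(t)$, the request of $j$ that contains $t$ is cut. Hence all other requests of this machine are whole and end by time $t$. So no two jobs collide, and only the owner of the cut request can share the machine.
\end{proof}

\subsection{Bounding the prices}

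Let $y_{i,j}$ be the total length of the requests of $j$ in the queue of $i$, and let $z_j:=\sum_i y_{i,j}/a_{i,j}$. Thus $z_j$ counts how many copies of job $j$ the queues currently hold.

\begin{proposition}\label{prop:share}
At all times, $z_j\le1+\ln\rho$ for every job $j$.
\end{proposition}
\begin{proof}
The value $z_j$ starts at $0$ and grows only when $j$ makes a request, by at most $1$. So it suffices to show that $z_j\le\ln\rho$ whenever $j$ does not fit.

For such a job and $t\in[0,K)$, let $\sigma(t):=\sigma_j(S_j(t))$. Then $f_j(\sigma(t))>\rho-t>1$, so $\sigma(t)<\gamma_j$. Since work is non-decreasing, it follows that $(\rho-t)\sigma(t)\le w_j$. Using $a_{i,j}\ge w_j/s_{i,j}$, we obtain
\[
z_j\le\frac1{w_j}\sum_i s_{i,j}y_{i,j}=\frac1{w_j}\int_0^K\sigma(t)\,dt\le\int_0^{\rho-1}\frac{dt}{\rho-t}=\ln\rho.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:prices}
If $\OPT\le1$, then $P\le m/\eps$ at all times.
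\end{proposition}
\begin{proof}
By Step~3, every request in the queue of $i$ was made at a price $p\ge p_i/(1+\eps)$. If it belongs to $j$, then $p\,a_{i,j}$ was the cost of $j$ at that moment, and costs never fall. Hence $p_i\le(1+\eps)c_j/a_{i,j}$ whenever $y_{i,j}>0$. Moreover, every machine with $p_i>1$ has a full queue, and the other machines contribute at most $m$ to $P$. Therefore
\[
K(P-m)\le\sum_{i,j}p_iy_{i,j}\le(1+\eps)\sum_jc_jz_j\le(1+\eps)(1+\ln\rho)P\le(1-\eps)KP,
\]
where the third inequality uses Propositions~\ref{prop:share} and~\ref{prop:lower}, and the last is~\eqref{eq:param}. This gives $\eps P\le m$.
\end{proof}

\subsection{A $\frac{2e}{e-1}$-approximation for unrelated machines}

\begin{proposition}\label{prop:time}
The algorithm stops after at most $nm\big(1+\log_{1+\eps}(m/\eps)\big)$ iterations.
\end{proposition}
\begin{proof}
Suppose that $j$ makes a request on $i$. As long as $p_i$ is unchanged, this request and those inserted in front of it have total length less than $K$, for otherwise Step~3 would have raised $p_i$. So the request stays whole, and $j$ fits by Fact~\ref{fact:whole}. Thus each job makes at most one request per machine and price. By Step~4, all requests are made at prices $(1+\eps)^k\le m/\eps$ with integer $k\ge0$.
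\end{proof}

It remains to choose the target and the parameters.

\restateMain*
\begin{proof}
We return to the original unit of time and let $C_0:=\max_jf_j(\M)$. Running the jobs one after another on all machines shows that $C_0\le\OPT\le nC_0$. Call the algorithm with $C=C_0,\,(1+\eps)C_0,\,(1+\eps)^2C_0,\dots$ until it ends with all jobs fitting. By Proposition~\ref{prop:prices}, only targets below $\OPT$ are rejected. So there are at most $2+\log_{1+\eps}n$ calls, and the last has $C\le(1+\eps)\OPT$. Proposition~\ref{prop:schedule} then gives a schedule of the required form with makespan at most $(1+\eps)\rho\OPT$.

Each call takes polynomial time. The critical speed $\gamma_j$ is found by binary search in $\{1,\dots,\sigma_j(\M)\}$, and Proposition~\ref{prop:time} bounds the number of iterations and requests. Condition~\eqref{eq:fit} need only be tested at the starting times of requests of $j$, since moving $t$ back to the latest such time does not shrink $S_j(t)$. All endpoints other than $K$ are sums of polynomially many numbers $a_{i,j}$, so they have polynomial size.

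Finally, take $\rho=3.16$ and $\eps=0.001$. Since $\ln3.16<1.151$, condition~\eqref{eq:param} follows from $1.001\cdot2.151<0.999\cdot2.16$. The approximation ratio is $(1+\eps)\rho=3.16316<\frac{2e}{e-1}=3.16395\ldots$
\end{proof}

\begin{remark}
Condition~\eqref{eq:param} is equivalent to $\eps\le(\rho-2-\ln\rho)/(\rho+\ln\rho)$, and this bound is of order $\rho-\alpha^*$ as $\rho$ decreases to $\alpha^*$. The same proof therefore gives the ratio $\alpha^*+\delta$ for every $\delta>0$, in time polynomial in the input size and $1/\delta$. This matches the tuned bound in the appendix of~\cite{FMP19} up to the additive $\delta$.
\end{remark}

\begin{remark}
For $C=1$, the LP of~\cite{FMP19} asks for $x\ge0$ with $\sum_ix_{i,j}=1$ for all $j$ and $\sum_ja_{i,j}x_{i,j}\le1$ for all $i$. Any solution gives $\sum_jc_j\le\sum_{i,j}p_ia_{i,j}x_{i,j}\le P$, which is the conclusion of Proposition~\ref{prop:lower}. Our algorithm thus finds a schedule whenever the LP is feasible, which reproves that its integrality gap is at most $\alpha^*$. Since the gap equals $\alpha^*$~\cite[Theorem~4.8]{Chen26}, no analysis that bounds $\OPT$ only through this inequality can reach a smaller ratio.
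\end{remark}

\section*{Conclusion}

Queues that forget their oldest requests, together with rising prices, suffice to obtain the best known approximation ratio for malleable jobs on unrelated machines, up to an arbitrarily small loss. A ratio below $\alpha^*$ requires a stronger lower bound, such as the configuration LP studied in~\cite{Chen26}. It would be interesting to know whether an equally simple price process can exploit that relaxation.

\begin{thebibliography}{99}

\bibitem{AAFPW97}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{J. ACM}, 44(3):486--504, 1997.

\bibitem{B88}
D.~P. Bertsekas.
The auction algorithm: A distributed relaxation method for the assignment problem.
\emph{Ann. Oper. Res.}, 14:105--123, 1988.

\bibitem{Chen26}
C.-Y. Chen.
Tight integrality gaps for malleable scheduling beyond identical machines.
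arXiv:2612.32992, 2026.

\bibitem{CM15}
J.~Correa, A.~Marchetti-Spaccamela, J.~Matuschke, L.~Stougie, O.~Svensson, V.~Verdugo, and J.~Verschae.
Strong LP formulations for scheduling splittable jobs on unrelated machines.
\emph{Math. Program.}, 154:305--328, 2015.

\bibitem{FMP19}
D.~Fotakis, J.~Matuschke, and O.~Papadigenopoulos.
Malleable scheduling beyond identical machines.
In \emph{APPROX/RANDOM 2019}, LIPIcs 145, 17:1--17:14. Statement numbers refer to arXiv:1903.11016.

\bibitem{FMP21}
D.~Fotakis, J.~Matuschke, and O.~Papadigenopoulos.
Assigning and scheduling generalized malleable jobs under subadditive or submodular processing speeds.
arXiv:2111.06225, 2021.

\bibitem{GMW07}
M.~Gairing, B.~Monien, and A.~Woclaw.
A faster combinatorial approximation algorithm for scheduling unrelated parallel machines.
\emph{Theoret. Comput. Sci.}, 380:87--99, 2007.

\bibitem{GK06}
R.~Garg and S.~Kapoor.
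Auction algorithms for market equilibrium.
\emph{Math. Oper. Res.}, 31(4):714--729, 2006.

\bibitem{HS87}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: Theoretical and practical results.
\emph{J. ACM}, 34(1):144--162, 1987.

\bibitem{LST90}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Program.}, 46:259--271, 1990.

\bibitem{PST95}
S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos.
Fast approximation algorithms for fractional packing and covering problems.
\emph{Math. Oper. Res.}, 20(2):257--301, 1995.

\bibitem{TWY92}
J.~Turek, J.~L. Wolf, and P.~S. Yu.
Approximate algorithms for scheduling parallelizable tasks.
In \emph{SPAA 1992}, 323--332.

\end{thebibliography}

\end{document}
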